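\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Poissonian statistics for sequences of polynomials]{Sharp conditions for Poissonian statistics of sequences of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
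\subjclass[2010]{11K06}
\keywords{Uniform distribution, Poissonian correlations, gap distribution.}

\begin{abstract}
Let $(f_n)_{n=1}^\infty$ be a sequence of real polynomials with strictly increasing degrees $d_n$. Baker showed, under four further hypotheses, that $(f_n(\alpha))_{n=1}^\infty$ has Poissonian pair correlations for Lebesgue almost every $\alpha>1$. We prove that the single condition $\log|f_n(\alpha)-f_m(\alpha)|=d_n\log\alpha+o(n/\log n)$ for $m<n$ is enough, and that this error term is best possible. When the error is $n^{o(1)}$, as it is in Baker's theorem, the correlations of all orders are Poissonian. We also find the optimal conditions in terms of the heights $H(f_n)$ alone. They are $\log H(f_n)=o(d_n/\log n)$ for Poissonian correlations of all orders, and $\log H(f_n)=o(d_n/\log\log n)$ for Poissonian gaps.
\end{abstract}

\maketitle

\section{Introduction}

Uniform distribution modulo one describes how the fractional parts of a real sequence $(x_n)_{n=1}^\infty$ are shared among intervals of fixed length. Finer information comes from looking at the first $N$ terms on the scale $1/N$ of their average spacing. Write $\|\cdot\|$ for the distance to $\Z$. The sequence has \emph{Poissonian pair correlations} if
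$$\lim_{N\to\infty}\frac{\#\{1\le m\ne n\le N:\|x_n-x_m\|\le s/N\}}{N}=2s$$
for every $s>0$. More generally, for $k\ge2$, $F\in C_c^\infty(\R^{k-1})$ and $\cA\subset\{1,\dots,N\}$, put
$$R_k(F,\cA,N)=\frac1N\sum_{\substack{n_1,\dots,n_k\in\cA\\ \text{distinct}}}\ \sum_{l\in\Z^{k-1}}F\big(N(x_{n_1}-x_{n_2}+l_1),\dots,N(x_{n_{k-1}}-x_{n_k}+l_{k-1})\big),$$
and write $R_k(F,N)$ when $\cA=\{1,\dots,N\}$. The correlations of order $k$ are \emph{Poissonian} if $R_k(F,N)\to\int F$ for every $F$. For $k=2$ this is equivalent to the definition above, and it implies uniform distribution \cite{ALP}. The sequence has \emph{Poissonian gaps} if, for every $s>0$, the proportion of gaps between neighbouring points of $x_1,\dots,x_N$ modulo one that have length at most $s/N$ tends to $1-e^{-s}$. This holds whenever the correlations of all orders are Poissonian \cite[Appendix A]{KR}.

We consider sequences $x_n=f_n(\alpha)$, where $\alpha>1$ and $f_n$ is a real polynomial of degree $d_n$. The basic example is $(\alpha^n)_{n=1}^\infty$, which is uniformly distributed for almost every $\alpha>1$ by a theorem of Koksma \cite{Koks}. For pair correlations Baker obtained the following general criterion.

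\begin{theorem}[\cite{Baker}]\label{Baker thm}
Suppose that the following hold for every $[a,b]\subset(1,\infty)$, with positive constants $c_{a,b}$ and $C_{a,b}$.
\begin{enumerate}
\item $d_1<d_2<\cdots$.
\item Each difference $f_n-f_m$ with $m<n$ is convex and strictly increasing on $(1,\infty)$.
\item $(f_n-f_m)'(\alpha)\ge c_{a,b}d_n\alpha^{d_n}$ for $m<n$ and $\alpha\in[a,b]$.
\item $C_{a,b}^{-1}\alpha^{d_n}\le(f_n-f_m)(\alpha)\le C_{a,b}\alpha^{d_n}$ for $m<n$ and $\alpha\in[a,b]$.
\item $C_{a,b}^{2d_n/d_m-1}a^{d_m-d_n}\le n^{-3}d_n(d_n/d_m-1)$ for all large $m$ and all $n>m$.
\end{enumerate}
Then $(f_n(\alpha))_{n=1}^\infty$ has Poissonian pair correlations for almost every $\alpha>1$.
\end{theorem}

The last hypothesis allows $\alpha^{n^2}$ but excludes $\alpha^n$. Aistleitner and Baker \cite{AB} treated $\alpha^n$ by a martingale method. Aistleitner, Baker, Technau and Yesha \cite{ABTY} then obtained Poissonian correlations of all orders for $\alpha^{a_n}$, for almost every $\alpha>1$, whenever $a_n/\log n\to\infty$ and $a_{n+1}-a_n\ge n^{-C}$. Algom, Chang, Wu and Wu \cite{ACWW} extended the case $a_n=n$ to self-similar measures. For the related sequences $n^\alpha$ see \cite{Shubin,TY}, and for dilates of lacunary sequences see \cite{CY,RZ}. All of these results concern pure powers or linear functions, and none of them contains Theorem \ref{Baker thm}. This leaves the following problem.

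\begin{question}
Let $(f_n)_{n=1}^\infty$ have strictly increasing degrees. What else is really needed for $(f_n(\alpha))_{n=1}^\infty$ to have Poissonian statistics for almost every $\alpha$?
\end{question}

Our main result shows that hypotheses (2), (3) and (5) can be deleted, and determines how far (4) can be weakened.

\begin{theorem}\label{Main thm}
Let $(f_n)_{n=1}^\infty$ be a sequence of real polynomials with strictly increasing degrees $d_n$, and let $[a,b]\subset(1,\infty)$. Suppose that
\begin{equation}\label{hyp}
e^{-\psi(n)}\alpha^{d_n}\le|f_n(\alpha)-f_m(\alpha)|\le e^{\psi(n)}\alpha^{d_n}\qquad\text{for all }m<n\text{ and }\alpha\in[a,b].
\end{equation}
\begin{enumerate}[\upshape(i)]
\item If $\psi(n)=o(n/\log n)$, then $(f_n(\alpha))_{n=1}^\infty$ has Poissonian pair correlations for almost every $\alpha\in[a,b]$.
\item If $\psi(n)\le n^{o(1)}$, then it has Poissonian correlations of all orders for almost every $\alpha\in[a,b]$.
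\item The condition in {\upshape(i)} is best possible. For every $[a,b]$ there is a sequence with $d_n=n$ that satisfies \eqref{hyp} with $\psi(n)=\O(n/\log n)$ and has Poissonian pair correlations for no $\alpha\in[a,b]$.
\end{enumerate}
\end{theorem}

In Theorem \ref{Baker thm} the function $\psi$ is constant, so part (ii) applies. We do not know the optimal size of $\psi$ for correlations of order three and higher.

Condition \eqref{hyp} still prevents the graphs of the $f_n$ from crossing. Our second result assumes nothing about the values of the polynomials. The \emph{height} $H(f)$ is the least $H\ge1$ such that all coefficients of $f$ have modulus at most $H$ and the leading coefficient has modulus at least $1/H$. For integer polynomials this is the usual height.

\begin{theorem}\label{height thm}
Let $(f_n)_{n=1}^\infty$ be a sequence of real polynomials with strictly increasing degrees $d_n$, and suppose that $\log H(f_n)\le d_n/\kappa_n$, where $\kappa_n>0$.
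\begin{enumerate}[\upshape(i)]
\item If $\kappa_n/\log n\to\infty$, then $(f_n(\alpha))_{n=1}^\infty$ has Poissonian correlations of all orders for almost every $\alpha>1$.
\item If $\kappa_n/\log\log n\to\infty$, then it is uniformly distributed and has Poissonian gaps for almost every $\alpha>1$.
\item Both conditions are best possible, for every strictly increasing $(d_n)$ and every non-decreasing $(\kappa_n)$. If $\kappa_n/\log n\not\to\infty$, there are $b>1$ and integer polynomials $f_n$ as above such that $(f_n(\alpha))_{n=1}^\infty$ has Poissonian pair correlations for no $\alpha\in[1,b]$. If $\kappa_n/\log\log n\not\to\infty$, they can be chosen so that uniform distribution and Poissonian gaps both fail for every $\alpha\in[1,b]$.
\end{enumerate}
\end{theorem}

Between the two thresholds there are therefore sequences which, for almost every $\alpha$ in an interval, have Poissonian gaps but not Poissonian pair correlations. We single out an immediate special case of part (i).

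\begin{theorem}
Let $(f_n)_{n=1}^\infty$ be any sequence of integer polynomials with strictly increasing degrees and uniformly bounded coefficients, for example $f_n(x)=x^n\pm x^{n-1}\pm\dots\pm1$ with arbitrary signs. Then $(f_n(\alpha))_{n=1}^\infty$ has Poissonian correlations of all orders and Poissonian gaps for almost every $\alpha>1$.
\end{theorem}

In the proofs, a Remez inequality takes over the role that convexity plays in \cite{Baker}. Higher correlations are handled by Proposition \ref{criterion}, in which terms are grouped by their largest index as in the martingale argument of \cite{AB}. To reach the threshold in Theorem \ref{Main thm}(i) we prove an estimate of Szemer\'edi--Trotter type, Lemma \ref{cluster lemma}, by a comparison of two scales in the spirit of \cite{GSW}. The determinant used for Theorem \ref{height thm}(ii) is related to the Vandermonde repulsion principle of \cite{ABTY,TY}, but its size grows almost as fast as $N$.

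\medskip
\noindent\textbf{Notation.} Lebesgue measure is denoted by $\L$, and $e(t)=e^{2\pi it}$. Both $X=\O(Y)$ and $X\ll Y$ mean that $|X|\le CY$, and $c$ is a positive constant that may change from line to line. Unless we say otherwise, constants may depend on the sequence, the intervals, the test function and the parameters $k,K,s,\epsilon$. They never depend on $N$, which is assumed to be large. For $\cA\subset\{1,\dots,N\}$, let $\cU_K(\cA)$ be the set of non-zero vectors $u\in\Z^{\cA}$ with at most $K$ non-zero entries, each of modulus at most $N^2$. The \emph{top} of $u$ is the largest $n$ with $u_n\ne0$. The standard basis vectors are denoted by $\be_n$.

\section{Proof of Theorem \ref{Main thm}}

We use three standard facts throughout. First, to prove that the correlations of order $k$ are almost surely Poissonian, it suffices to show for each $F$ that $R_k(F,N_j)\to\int F$ almost surely, along a fixed sequence $N_j\to\infty$ with $N_{j+1}/N_j\to1$. Indeed, a countable family of test functions gives convergence for all boxes, and the count for $N_j\le N<N_{j+1}$ lies between the counts at $N_j$ and $N_{j+1}$ for slightly smaller and larger boxes (see \cite[Section 7]{TY}).

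Second, for $F\in C_c^\infty(\R^r)$ the function $t\mapsto\sum_{l\in\Z^r}F(N(t+l))$ has Fourier coefficients $N^{-r}\widehat F(u/N)$. Their moduli have sum $\O(1)$, and those with $|u|>N^{11/10}$ contribute less than any negative power of $N$. We refer to the use of this truncated series, applied to a smooth majorant when we bound a probability, as \emph{Fourier expansion}.

Third, if $g$ is a real polynomial of degree at most $d$, $I$ is an interval and $\lambda>0$, then
\begin{equation}\label{vdC}
\Big|\int_Ie(g(x))\,dx\Big|\ll\L(x\in I:|g'(x)|\le\lambda)+\frac d\lambda.
\end{equation}
This follows from van der Corput's lemma, because the rest of $I$ consists of $\O(d)$ intervals on which $g'$ is monotone. The first term will be estimated by the following known form of the Remez inequality (compare \cite{NSV}). The classical inequalities for polynomials that we use can be found in \cite{BE}.

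\begin{lemma}\label{Remez}
Let $0<\sigma<1$ and $h\ge1$. Let $G$ be a polynomial with $|G|\le e^h$ on the unit disc and $|G(0)|\ge e^{-h}$. Then for $t\ge0$ and every closed interval $I\subset[-\sigma,\sigma]$,
\begin{align*}
\L\big(x\in[-\sigma,\sigma]:|G(x)|\le e^{-t}\big)&\ll e^{-ct/h},\\
\L\big(x\in I:|G(x)|\le e^{-t}\max\nolimits_I|G|\big)&\ll e^{-ct/h}\L(I).
\end{align*}
The constants depend only on $\sigma$.
\end{lemma}

\begin{proof}
By Jensen's formula, $G$ has $\nu\ll h$ zeros in the disc $|z|<(1+\sigma)/2$. Let $P$ be the monic polynomial with these zeros. Dividing $G$ by the corresponding Blaschke product for this disc gives a zero-free function $G_1$ with $|G_1|\le e^h$ and $|G_1(0)|\ge e^{-h}$. Harnack's inequality for $h-\log|G_1|$ gives $\log|G_1|=\O(h)$ on $|z|\le\sigma$. Hence $|G|=e^{\O(h)}|P|$ there. The second bound now follows from the Remez inequality
$$\max_I|P|\le\big(4\L(I)/\L(E)\big)^\nu\sup_E|P|,$$
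valid for every $E\subset I$ of positive measure. The first bound follows from the second, since $\max_{[-\sigma,\sigma]}|P|\ge(\sigma/2)^\nu$.
\end{proof}

All our results on higher correlations and gaps will be deduced from the next proposition. It allows each variable to interact almost arbitrarily with a small set of earlier ones.

\begin{proposition}\label{criterion}
Let $k\ge2$, $K\ge20k$ and $F\in C_c^\infty(\R^{k-1})$. Let $(x_n)_{n\in\cA}$ be real random variables, where $\cA\subset\{1,\dots,N\}$. For $n\in\cA$ let $\Gamma(n)\subset\{1,\dots,n-1\}$ have at most $N^{1/K}$ elements. Suppose that $|\E\,e(\sum_m u_mx_m)|\le N^{-K}$ for every $u\in\cU_K(\cA)$ of either of the following types:
\begin{enumerate}[\upshape(a)]
\item $u$ vanishes on $\Gamma(n)$, where $n$ is the top of $u$;
\item $u$ is a multiple of some $\be_n-\be_m$.
\end{enumerate}
Then, with probability $1-\O(N^{-1/3})$, no arc of $\R/\Z$ of length $1/N$ contains more than $N^{2/K}$ of the $x_n$, and
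$$R_k(F,\cA,N)=\Big(\frac{\#\cA}N\Big)^k\int F+\O(N^{-1/8}).$$
The constants depend only on $k$, $K$ and $F$.
\end{proposition}

\begin{proof}
Call an increasing tuple from $\cA$ \emph{admissible} if $n_i\notin\Gamma(n_j)$ whenever $i<j$. Every $u\in\cU_K(\cA)$ supported on such a tuple has type (a). By Fourier expansion, the points indexed by an admissible $K$-tuple lie in a common arc of length $1/N$ with probability $\O(N^{1-K})$. So the expected number of admissible $K$-tuples with this property is $\O(N)$. Let $M$ be the largest number of points in an arc of length $1/N$. In any set of at least $4K^2N^{1/K}$ indices, at least half of the $K$-tuples are admissible. Therefore
\begin{equation}\label{M bound}
\E M^K\ll N,
\end{equation}
and $M\le N^{2/K}$ with probability $1-\O(1/N)$.

Summing over orderings, write $R_k(F,\cA,N)=N^{-1}\sum_{n_1<\dots<n_k}\Phi(x_{n_1},\dots,x_{n_k})$. The function $\Phi$ on $(\R/\Z)^k$ is bounded, and it vanishes unless all its arguments are within $s/N$ of each other, for some $s=s(F)$. Let $Z$ be the number of pairs $m,n\in\cA$ with $m\in\Gamma(n)$ and $\|x_n-x_m\|\le s/N$. Fourier expansion and (b) give $\E Z\ll N^{1/K}$, so $Z\le N^{1/2}$ with probability $1-\O(N^{-1/3})$. The inadmissible $k$-tuples contribute $\O(ZM^{k-2}/N)$ to $R_k$, which is then $\O(N^{-1/8})$.

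For the admissible tuples, let $\Phi_j(t_1,\dots,t_j)$ be the integral of $\Phi$ over its last $k-j$ variables, and put $\Psi_j=\Phi_j-\Phi_{j-1}$. Then $\Phi=\Phi_1+\Psi_2+\dots+\Psi_k$, and the Fourier series of $\Psi_j$ consists of those terms of the series of $\Phi$ whose last non-zero frequency is the $j$th. The function $\Phi_1$ is the constant $k!N^{1-k}\int F$. It produces the main term, since there are $(\#\cA)^k/k!+\O(N^{k-1+1/K})$ admissible $k$-tuples.

What remains is a sum of terms $N^{-1}\Psi_j(x_{n_1},\dots,x_{n_j})$, one for each admissible $k$-tuple and each $2\le j\le k$. We say that this term \emph{involves} $n_1,\dots,n_j$. We claim that the terms involving a given index $m$ have total modulus $\O(M^k/N)$. Indeed, $\Phi_i\ll N^{i-k}$, and $\Phi_i$ vanishes unless its arguments are within $s/N$ of each other. Take $i=j$ or $i=j-1$. If $m$ is one of $n_1,\dots,n_i$, then $\Phi_i\neq0$ for $\O(M^{i-1}N^{k-i})$ tuples. Otherwise $i=j-1$ and $m=n_j$, and the number of such tuples is $\O(NM^{i-1}\cdot N^{k-i-1})$, which is the same. This proves the claim.

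Let $D_n$ be the sum of the terms with $n_j=n$. By the claim, $D_n\ll M^k/N$, and the terms of $\sum_{m<n}D_m$ involving an element of $\Gamma(n)$ have total modulus $\O(N^{1/K}M^k/N)$. The product of any other term of $\sum_{m<n}D_m$ with a term of $D_n$ has only frequencies of type (a) in its truncated Fourier series. Its expectation is thus $\O(N^{-K})$. By \eqref{M bound},
$$\E\Big|\sum_nD_n\Big|^2\ll N^{-1+1/K}\,\E M^{2k}+N^{2k-K}\ll N^{-3/4}.$$
Chebyshev's inequality completes the proof.
\end{proof}

\begin{corollary}\label{ae criterion}
Let $(x_n)_{n=1}^\infty$ be real random variables. Suppose that for every $K$ and all large $N$ the hypotheses of Proposition \ref{criterion} hold with $\cA=\{n:N^{1/K}<n\le N\}$. Then almost surely the correlations of all orders are Poissonian.
\end{corollary}

\begin{proof}
On the event described in the proposition, restoring the indices $n\le N^{1/K}$ changes $R_k$ by $\O(N^{-1+2k/K})$. Apply the Borel--Cantelli lemma along $N_j=j^4$.
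\end{proof}

\noindent\textbf{Oscillatory integrals.} We now assume \eqref{hyp} with $\psi(n)=o(n/\log n)$. Without affecting the hypothesis of (i) or (ii), we may take $\psi$ to be non-decreasing with $\psi(n)\ge10\log(2n)$. Subtracting $f_1$ from every $f_n$ does not change the correlations, so we assume that $f_1=0$. Then \eqref{hyp} also bounds $|f_n|$ for $n\ge2$. It suffices to work on an interval $J=[a_1,b_1]\subset(a,b)$ with $b_1\le a_1^{11/10}$. We let $\alpha$ be uniformly distributed on $J$ and put $x_n=f_n(\alpha)$. For an interval $I=[\xi_0,\xi_1]$ we write $\Delta_Ig=g(\xi_1)-g(\xi_0)$.

\begin{lemma}\label{local lemma}
Let $h\ge1$, with $d/h$ sufficiently large. Let $g$ be a real polynomial of degree at most $d$ with $|g(x)|\le e^hx^d$ on $[a,b]$. Suppose that $I=[\xi_0,\xi_1]\subset J$ has length $\O(h/d)$ and that $|\Delta_Ig|\ge e^{-h}\xi_1^d$. Then
$$\L\big(x\in I:|g'(x)|\le a_1^{3d/4}\big)+\Big|\int_Ie(g(x))\,dx\Big|\ll e^{-cd/h}.$$
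\end{lemma}

\begin{proof}
Put $r=\L(I)\le1$. There is $\xi\in I$ with $|g'(\xi)|\ge e^{-h}\xi_1^d/r$. The polynomial $z^dg(1/z)$ is bounded by $e^h$ on $[1/b,1/a]$. Recall Bernstein's inequality $|P(z)|\le|z+\sqrt{z^2-1}|^{\deg P}\max_{[-1,1]}|P|$, with the branch for which $|z+\sqrt{z^2-1}|\ge1$. After rescaling, it gives $|z^dg(1/z)|\le e^{h+\O(d|\operatorname{Im}z|)}$ in a fixed complex neighbourhood of $[1/b_1,1/a_1]$. Hence $|g(z)|\le e^{\O(h)}\xi_1^d$ for $|z-\xi|\le3r$.

By Cauchy's estimate, $G(z)=r\xi_1^{-d}g'(\xi+2rz)$ is bounded by $e^{\O(h)}$ on the unit disc. Also $|G(0)|\ge e^{-h}$. Wherever $|g'|\le a_1^{3d/4}$, the corresponding value of $|G|$ is at most $a_1^{-d/4}$. The result follows from Lemma \ref{Remez} with $\sigma=1/2$, together with \eqref{vdC}.
\end{proof}

For each large $n$, fix a partition $\mathcal P_n$ of $J$ into intervals $[\xi_0,\xi_1]$ whose lengths are comparable to $\psi(n)/d_n$ and large enough that
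\begin{equation}\label{partition}
\xi_0^{d_n}\le e^{-6\psi(n)}\xi_1^{d_n}.
\end{equation}
Since $\psi(n)=o(n/\log n)$ and $d_n\ge n-1$, for any fixed $c$ and $K$ we have
\begin{equation}\label{negligible}
\#\mathcal P_n\cdot e^{-cd_n/\psi(n)}=o(N^{-K})\qquad\text{uniformly for }N^{1/K}<n\le N.
\end{equation}

\begin{lemma}\label{oscillation}
Fix $K$, and let $L\ge8\psi(N)/\log a$. Suppose that $N^{1/K}<n\le N$, $m<n$ and $1\le|v|\le N^2$. Let $w$ be a linear combination of at most $K$ polynomials $f_j$ with $d_j\le d_n-L$, with coefficients of modulus at most $N^2$. Then for large $N$ the polynomial $g=v(f_n-f_m)+w$ satisfies
$$|\E\,e(g(\alpha))|+\Prob\big(|g'(\alpha)|\le a_1^{3d_n/4}\big)\le N^{-K}.$$
In particular, taking $m=1$, this holds for $g=vf_n+w$.
\end{lemma}

\begin{proof}
On $[a,b]$ we have
\begin{equation}\label{w bound}
|w(x)|\le KN^2e^{\psi(N)}a^{-L}x^{d_n}\le e^{-6\psi(n)}x^{d_n}.
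\end{equation}
So $|g(x)/v|$ lies between $\frac12e^{-\psi(n)}x^{d_n}$ and $2e^{\psi(n)}x^{d_n}$. By \eqref{partition}, $|\Delta_Ig|\ge e^{-2\psi(n)}\xi_1^{d_n}$ for each $I\in\mathcal P_n$. As $\log N\ll\psi(n)$, Lemma \ref{local lemma} applies with $h$ a constant multiple of $\psi(n)$. Sum over $I$ and use \eqref{negligible}.
\end{proof}

\noindent\textbf{Pair correlations.} Part (i) of Theorem \ref{Main thm} rests on the following estimate.

\begin{proposition}\label{pair prop}
For every $F\in C_c^\infty(\R)$ and $\epsilon>0$,
$$\Prob\Big(\Big|R_2(F,N)-\int F\Big|>\epsilon\Big)\ll\frac1{(\log N)^2}.$$
\end{proposition}

For its proof we use Lemma \ref{oscillation} with $K=20$ and $L=\lceil N/\log N\rceil$. For $i\ge0$ put
$$\cB_i=\{n:N^{1/4}<n\le N,\ iL\le d_n<(i+1)L\},\qquad W_i=\cB_i\cup\cB_{i+1}.$$
Thus $\#W_i\le2L$ and $\sum_i\#W_i\le2N$. A pair of indices exceeding $N^{1/4}$ is \emph{near} if both lie in a common $W_i$, and \emph{far} otherwise. We treat the two kinds separately.

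\begin{lemma}\label{far lemma}
The far pairs contribute $\int F+o(1)+Y$ to $R_2(F,N)$, where the term $o(1)$ is uniform in $\alpha$ and $\E|Y|^2\ll N^{-1/10}$.
\end{lemma}

\begin{proof}
There are $(1+o(1))N^2$ ordered far pairs. Put $U=N^{11/10}$. By Fourier expansion we can take $Y=\sum_iY_i$, where
$$Y_i=\frac1{N^2}\sum_{0<|u|\le U}c_u\,\overline{S_i(u)}\sum_{n\in\cB_i}e(ux_n),\qquad S_i(u)=\sum_{j\le i-2}\sum_{m\in\cB_j}e(ux_m),$$
and $c_u\ll1$. By Lemma \ref{oscillation}, $\E|S_i(u)|^2\ll N$, and the sum of $|\E Y_i\overline{Y_j}|$ over $|i-j|\ge2$ is $\O(1/N)$. It therefore suffices to bound
\begin{equation}\label{diagonal}
\sum_i\E|Y_i|^2\ll\frac1{N^4}\sum_i\sum_{\substack{n,n'\in\cB_i\\ n'\le n}}\ \sum_{0<|u|,|v|\le U}\ \sum_{I\in\mathcal P_n}\Big|\int_Ie(uf_n-vf_{n'})\overline{S_i(u)}S_i(v)\,d\alpha\Big|.
\end{equation}
Fix $n$ and $I=[\xi_0,\xi_1]\in\mathcal P_n$. Write $\psi=\psi(n)$ and $X=\xi_1^{d_n}$, and note that $e^\psi\ge N^{5/2}$. Call $(n',u,v)$ \emph{resonant} if
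$$|u\Delta_If_n-v\Delta_If_{n'}|\le e^{-5\psi}X.$$
For a non-resonant triple, expand $\overline{S_i(u)}S_i(v)$. By \eqref{w bound}, each resulting phase $g$ satisfies $|\Delta_Ig|\ge e^{-6\psi}X$. By Lemma \ref{local lemma} with $h=6\psi$, and \eqref{negligible}, these triples contribute $\O(1/N)$ in total to \eqref{diagonal}.

We turn to the resonant triples. By \eqref{hyp} and \eqref{partition},
\begin{equation}\label{increment}
|\Delta_I(f_{n'}-f_{n''})|\ge\tfrac12e^{-\psi}\xi_1^{d_{n'}}\qquad\text{if }n''<n'\le n\text{ and }d_{n'}\ge d_n/2.
\end{equation}
In particular $|\Delta_If_n|\ge\frac12e^{-\psi}X$. If $(n',u,v)$ is resonant, then $2Ue^\psi\xi_1^{d_{n'}}\ge|v\Delta_If_{n'}|\ge\frac14e^{-\psi}X$. Thus $\xi_1^{d_{n'}}\ge e^{-3\psi}X$, which also gives $d_{n'}\ge d_n/2$. If $(n'',u,v)$ were resonant too, with $n''<n'$, then \eqref{increment} would give $\frac12e^{-4\psi}X\le2e^{-5\psi}X$, which is false. So each pair $(u,v)$ is resonant for at most one $n'$.

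If $(n',u,v)$ and $(n',u',v')$ are both resonant, then $|uv'-u'v|\,|\Delta_If_n|\le2Ue^{-5\psi}X$, and so $uv'=u'v$. Hence the set $\mathcal R$ of resonant pairs $(u,v)$ lies on at most $N$ lines through the origin. There are $\O(T)$ lines whose primitive integer vector has maximum norm $T$, and each contains $\O(U/T)$ of our pairs. Therefore $\#\mathcal R\ll UN^{1/2}$. By the Cauchy--Schwarz inequality, at every point of $I$,
$$\sum_{(u,v)\in\mathcal R}|S_i(u)S_i(v)|\ll U^{1/2}N^{1/4}\sum_{0<|u|\le U}|S_i(u)|^2.$$
Integrating, and summing over $I$ and $n$, we find that the resonant triples contribute $\O(N^{-4}\cdot N\cdot U^{1/2}N^{1/4}\cdot UN)=\O(N^{-1/10})$ to \eqref{diagonal}.
\end{proof}

For the near pairs a first moment estimate gives probability $\O(1/\log N)$, which is not small enough. The additional saving comes from a lemma on linear functions.

\begin{lemma}\label{cluster lemma}
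Let $y_1,\dots,y_m$ be real affine functions whose slopes differ pairwise by at least $m$. Let $\delta>0$ and $\lambda\ge\max(3,36\delta m)$. Let $Z(t)$ be the number of pairs $i<j$ with $\|y_i(t)-y_j(t)\|\le\delta$. Then, with an absolute constant,
$$\L(t\in[0,1]:Z(t)\ge2\lambda m)\ll\delta m/\lambda^2.$$
\end{lemma}

\begin{proof}
We may assume that $\lambda\le m$, as otherwise the set is empty. Put $r=\lambda/(36m)$, so that $\delta\le r\le1/36$. On $\R\times(\R/\Z)$ define $X_\rho(t,y)=\#\{i:\|y_i(t)-y\|\le\rho\}$. For each $t$ we have $\int X_\delta^2\,dy\ge2\delta Z(t)$, and the set where $X_\delta<\lambda$ contributes at most $2\delta\lambda m$ to this integral. It therefore suffices to prove that
\begin{equation}\label{rich}
\iint_{0\le t\le1,\ X_\delta\ge\lambda}X_\delta^2\,dy\,dt\ll\frac{\delta^2m^2}{\lambda}.
\end{equation}

For $i\ne j$ and $\rho<1/4$, the set where $\|y_i(t)-y\|\le\rho$ and $\|y_j(t)-y\|\le\rho$ is a disjoint union of parallelograms, centred at the crossings of the two lines. \emph{Mark} such a parallelogram with $\rho=\delta$ if it contains a point $(t,y)$, with $t\in[0,1]$, at which $\|y_k(t)-y\|\le\delta$ for at least $\lambda/3$ functions $y_k$ with slopes between those of $y_i$ and $y_j$. At a point where $X_\delta=q\ge\lambda$, pair each of the $\lfloor q/3\rfloor$ nearby lines of smallest slope with each of the $\lfloor q/3\rfloor$ of largest slope. This shows that the point lies in at least $q^2/25$ marked parallelograms. So the left side of \eqref{rich} is at most $25$ times the sum of their areas.

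Dilate each marked parallelogram by $r/\delta$ about its centre. This gives the corresponding parallelogram with $\rho=r$, which lies in $-1\le t\le2$. Let $y_k$ be one of the intermediate functions. After adding suitable integers to the three functions, there is $\theta\in[0,1]$ such that $y_k-\theta y_i-(1-\theta)y_j$ is a constant of modulus at most $2\delta$. Thus $\|y_k(t)-y\|\le3r$ throughout the dilated parallelogram, and so $X_{3r}\ge\lambda/3=12rm$ there. Each point lies in at most $X_{3r}^2$ dilated parallelograms. Hence the sum of their areas is at most
$$4\int_{-1}^2\int_0^1(X_{3r}-6rm)^2\,dy\,dt=4\sum_{i,j}\int_{-1}^2\phi(y_i(t)-y_j(t))\,dt,$$
where $\phi$ has period one and mean zero, and $|\phi|\le6r$. Each diagonal term is $\O(r)$ and each other term is $\O(r/m)$, so the total is $\O(rm)$. Multiplying by $(\delta/r)^2$ gives \eqref{rich}.
\end{proof}

\begin{lemma}\label{near lemma}
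Fix $s,\epsilon>0$. Let $Z_i$ be the number of pairs $m<n$ in $W_i$ with $\|x_n-x_m\|\le s/N$. Then $\Prob(\sum_iZ_i\ge10\epsilon N)\ll(\log N)^{-2}$.
\end{lemma}

\begin{proof}
Fourier expansion and Lemma \ref{oscillation} give
\begin{equation}\label{Z moments}
\E Z_i\ll\frac{(\#W_i)^2}{N},\qquad\E Z_iZ_j\ll\frac{(\#W_i)^2(\#W_j)^2}{N^2}\quad\text{for }|i-j|\ge3.
\end{equation}
We first show that
\begin{equation}\label{Z max}
\Prob\big(\max_iZ_i\ge\epsilon N\big)\ll(\log N)^{-2}.
\end{equation}
For $i<100$ the required bound follows from \eqref{Z moments}. Let $i\ge100$ with $W_i\neq\emptyset$, and put $d=iL$ and $\eta=a_1^{-2d/3}$. For $n\in W_i$ we have $d\le d_n\le1.02d$. Markov's inequality for polynomials gives
$$\max_J|f_n''|\ll d_n^4e^{\psi(N)}b_1^{d_n}\ll a_1^{6d/5}.$$
So if $[x,x+\eta]\subset J$ and $t\in[0,1]$, then $f_n(x+\eta t)$ differs from $f_n(x)+\eta f_n'(x)t$ by at most $1/(2N)$. By Lemma \ref{oscillation}, for all $x$ outside a set of measure $\O(N^{-18})$, the slopes $\eta f_n'(x)$ with $n\in W_i$ differ pairwise by at least $a_1^{d/12}\ge N$.

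For such $x$ apply Lemma \ref{cluster lemma} with $m=\#W_i$, $\delta=(s+1)/N$ and $\lambda=\epsilon N/(2m)\gg\log N$. It shows that $Z_i\ge\epsilon N$ on a proportion $\O(\#W_i/(N\log^2N))$ of $[x,x+\eta]$. Averaging over $x$ gives
$$\Prob(Z_i\ge\epsilon N)\ll\frac{\#W_i}{N\log^2N}+N^{-18}+\eta,$$
and summing over $i$ proves \eqref{Z max}.

Now put $Z=\sum_iZ_i$ and $Z'=\sum_{|i-j|\ge3}Z_iZ_j$. Then $Z^2\le5Z\max_iZ_i+Z'$. If $Z\ge10\epsilon N$ and $\max_iZ_i<\epsilon N$, it follows that $Z'\ge50\epsilon^2N^2$. By \eqref{Z moments} we have $\E Z'\ll L^2$, so this event also has probability $\O((\log N)^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair prop}]
By Lemma \ref{oscillation} and Fourier expansion, the pairs containing an index at most $N^{1/4}$ make a contribution whose expected modulus is $\O(N^{-1/2})$. The other pairs are covered by Lemmas \ref{far lemma} and \ref{near lemma}.
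\end{proof}

\begin{proof}[Proof of Theorem \ref{Main thm}]
Part (i) follows from Proposition \ref{pair prop} and the Borel--Cantelli lemma along $N_j=\lfloor\exp(j^{2/3})\rfloor$.

For (ii), take $L=8\psi(N)/\log a$, which is at most $N^{1/K}$ for large $N$, and $\Gamma(n)=\{m:n-L<m<n\}$. If $m\le n-L$, then $d_m\le d_n-L$. So Lemma \ref{oscillation} verifies the hypotheses of Corollary \ref{ae criterion}.

For (iii) we first construct, for large $n$ and any $\gamma\in[a,b]$, a polynomial $P$ of degree less than $n$ such that for $x\in[a,b]$
\begin{equation}\label{flat}
e^{-\O(n/\log n)}x^n\le P(x)\le\frac{x^n}{n-1},\qquad\|P(x)\|\le2^{-n}\ \text{ if }|x-\gamma|\le n^{-1/4}.
\end{equation}
Let $r$ be the least even integer exceeding $10n\log(2b)/\log n$. Put $q=\lfloor(n-2)/r\rfloor$, which is comparable to $\log n$. The Chebyshev polynomial $T_q$ satisfies $|T_q|\le1$ and $|T_q'|\le q^2$ on $[-1,1]$. Its zeros are $\O(1/q)$-dense there, and so are the points where $|T_q|=1$. Choose $\mu\in[1/2,1]$ with $T_q(\mu/\gamma)=0$, and put
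$$Q(x)=\int_1^xt^{n-2}\,T_q(\mu/t)^r\,dt.$$
This is a polynomial of degree less than $n$, and $Q(x)\le x^n/(n-1)$. For each $x\in[a,b]$ there is $t_0\in[x-\O(1/q),x]$ with $|T_q(\mu/t_0)|=1$, and $T_q(\mu/t)^r\ge1/2$ on $[t_0-n^{-2},t_0]$. As the integrand is non-negative, $Q(x)\ge e^{-\O(n/\log n)}x^n$. If $t\in[a,b]$ and $|t-\gamma|\le n^{-1/4}$, then $|T_q(\mu/t)|\le n^{-1/5}$, so the integrand is at most $2^{-n}$. Hence $P=Q\cdot\lfloor Q(\gamma)\rfloor/Q(\gamma)$ satisfies \eqref{flat}.

For $2^i\le j<2^{i+1}$ put $\gamma_j=a+(b-a)(j2^{-i}-1)$, and let $P_j$ be the polynomial belonging to $n=j^3$ and $\gamma=\gamma_j$. Fix a large $j_0$. Put $f_n(x)=x^n$ for $n<j_0^3$, and
$$f_n(x)=x^{j^3}+(n-j^3)P_j(x)+\Big(\frac x{2b}\Big)^n\qquad\text{for }j\ge j_0,\ j^3\le n<(j+1)^3.$$
Then $\deg f_n=n$, and $x^{j^3}\le f_n(x)\le(1+\O(1/j))x^{j^3}$ on $[a,b]$. So $f_n-f_m$ is comparable to $x^{j^3}$ if $m<j^3$, and it equals $(n-m)P_j+\O(1)$ if $j^3\le m<n$. Since $n-j^3\ll n^{2/3}$, condition \eqref{hyp} holds with $\psi(n)=\O(n/\log n)$.

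Every $\alpha\in[a,b]$ satisfies $|\alpha-\gamma_j|\le j^{-3/4}$ for infinitely many $j$. For such $j$ put $N=(j+1)^3$. By \eqref{flat}, the points $f_n(\alpha)$ with $j^3\le n<N$ are all within $1/N$ of each other modulo one. They give $\gg N^{4/3}$ pairs, so the pair correlations are not Poissonian.
\end{proof}

\section{Proof of Theorem \ref{height thm}}

For parts (i) and (ii) we fix $J=[a,b]\subset(1,\infty)$ and $K\ge40$. For a polynomial $g$ of degree $d$, write $\tilde g(x)=g(x)/x^d$, and let $\|g\|_1$ be the sum of the moduli of its coefficients. Suppose that $\|g\|_1\le e^h$ and that the leading coefficient has modulus at least $e^{-h}$, where $h\ge1$. Lemma \ref{Remez}, applied to $z^dg(1/z)$, gives
\begin{align}
\L\big(x\in J:|\tilde g(x)|\le e^{-t}\big)&\ll e^{-ct/h},\label{global}\\
\L\big(x\in Q:|\tilde g(x)|\le e^{-t}\max\nolimits_Q|\tilde g|\big)&\ll e^{-ct/h}\L(Q)\label{local}
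\end{align}
for every closed interval $Q\subset J$. For a vector $u$ with top $n$, put
$$g_u(x)=x\sum_mu_mf_m'(x),\qquad d(u)=\deg g_u=d_n.$$

\begin{proof}[Proof of Theorem \ref{height thm}(i)]
Let $\cA=\{n:N^{1/K}<n\le N\}$ and $u\in\cU_K(\cA)$, and write $d=d(u)$. The hypothesis shows that \eqref{global} applies to $g_u$ with $h=o(d/\log N)$, uniformly in $u$. By \eqref{vdC} with $\lambda=a^{d/2}$,
\begin{equation}\label{easy}
\Big|\int_Je\Big(\sum_mu_mf_m(x)\Big)\,dx\Big|\ll e^{-cd/h}+da^{-d/2}.
\end{equation}
This is $o(N^{-K})$, so Corollary \ref{ae criterion} applies with every $\Gamma(n)$ empty.
\end{proof}

Under the hypothesis of (ii), the bound \eqref{easy} may save only powers of $\log N$. We shall instead apply Proposition \ref{criterion} on very short intervals, after deleting $o(N)$ indices that depend on the interval.

Put $\ell=\log N$, $\cN=\{n:N/\ell<n\le N\}$ and $\kappa=\min(\ell,\min_{n\in\cN}\kappa_n)$. Then $\kappa/\log\ell\to\infty$, and $d_n/\kappa\ge N/(2\ell^2)$ for $n\in\cN$. For $u\in\cU=\cU_K(\cN)$, the leading coefficient of $g_u$ has modulus at least $e^{-d(u)/\kappa}$, and $\|g_u\|_1\le e^{2d(u)/\kappa}$. So \eqref{global} and \eqref{local} apply to $g_u$ with $h=2d(u)/\kappa$.

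Bisect $J$ repeatedly, $\lceil\ell^2\rceil$ times. The closed intervals that arise, including $J$, are called \emph{dyadic}, and the shortest ones are called \emph{cells}. The length $\rho$ of a cell is comparable to $2^{-\ell^2}$. We regard a quantity attached to each cell as a function on $J$.

\begin{lemma}\label{cell lemma}
For all cells $I$ outside a family of total length $\O(1/N)$ the following holds. If $u\in\cU$ and $\max_I|\tilde g_u|>a^{-d(u)/2}$, then
$$\frac1\rho\Big|\int_Ie\Big(\sum_mu_mf_m(x)\Big)\,dx\Big|\le N^{-K}.$$
\end{lemma}

\begin{proof}
Put
$$V(x)=\sum_{u\in\cU}\frac1{d(u)}\sum_{g_u(z)=0}\Big(\frac\rho{|x-z|}\Big)^{1/2},$$
where the complex zeros are counted with multiplicity. Then $\int_JV\ll N^{3K}\rho^{1/2}$. Discard the cells on which the mean of $V$ exceeds $\rho^{1/4}$. Their total length is $\O(1/N)$.

Let $I$ be any other cell, let $u$ be as in the statement, and write $d=d(u)$. Then $\max_I|g_u|>a^{d/2}$. Since $\log(1+t)\le t^{1/2}$, we have $|g_u(y)|\le e^{dV(x)}|g_u(x)|$ for $x,y\in I$ with $V(x)$ finite. Thus $|g_u(x)|\le a^{d/4}$ implies $V(x)\ge\frac14\log a$, which happens on a proportion $\O(\rho^{1/4})$ of $I$. By \eqref{vdC}, the quantity to be estimated is $\O(\rho^{1/4}+\rho^{-1}da^{-d/4})=o(N^{-K})$.
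\end{proof}

Call $u\in\cU$ a \emph{relation} on an interval if $|\tilde g_u|\le a^{-d(u)/4}$ throughout that interval. For $S\subset\cN$ and a cell $I$, let $T_S(I)$ be the number of indices that are the top of some relation on $I$ supported in $S$. Put $p=\ell^{-5}$.

\begin{lemma}\label{rank lemma}
If $\#S\le5pN$, then $\int_J\exp\big(c\kappa T_S/(pN)\big)\,dx\ll1$.
\end{lemma}

\begin{proof}
Let $D$ run over the powers of two for which some $n\in S$ has $D/2<d_n\le D$. Write $T_S=\sum_Dt_D$, where $t_D$ counts the tops with degree in this range. Fix $D$, and put
$$S_D=\{n\in S:d_n\le D\},\qquad r=\#S_D,\qquad\Sigma_D=\sum_{n\in S_D}d_n,\qquad\lambda=1+\frac\rho{4bN}.$$
Consider the polynomial
$$W(x)=\det\big(g_{\be_n}(\lambda^jx)\big)_{n\in S_D,\ 0\le j<r}.$$
Its coefficient of $x^{\Sigma_D}$ is the product of the leading coefficients of the $g_{\be_n}$ and the Vandermonde determinant $\prod_{m<n}(\lambda^{d_n}-\lambda^{d_m})\ge(\lambda-1)^{r^2}$. For every $n\in\cN$ we have
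$$r\log\frac1{\lambda-1}\ll\frac N{\ell^3}=o\Big(\frac{d_n}\kappa\Big).$$
So $W$ has degree $\Sigma_D$, and its leading coefficient has modulus at least $e^{-h}$, where $h=3\Sigma_D/\kappa$. Expanding the determinant gives
$$\|W\|_1\le r!\prod_{n\in S_D}e^{(\rho+2/\kappa)d_n}\le e^h.$$

Suppose that $x$ lies in the left half of a cell $I$. Then all the points $\lambda^jx$ lie in $I$. For each $n$ counted by $t_D(I)$, choose a relation $u$ on $I$ with top $n$ and support in $S$, hence in $S_D$. Replace row $n$ of the matrix by $(g_u(\lambda^jx))_j$. Together these replacements multiply the matrix by a triangular integer matrix with non-zero diagonal, so they do not decrease the modulus of the determinant. The entries of the new row $n$ have modulus at most $e^{\rho d_n}x^{d_n}a^{-D/8}$. Expanding again, we get
$$|\tilde W(x)|\le e^ha^{-t_D(I)D/8}.$$
Put $w_D=\Sigma_D/D$. By \eqref{global}, $\L(t_D\ge\tau)\ll e^{-c\kappa\tau/w_D}$ for every $\tau\ge0$. With a smaller $c$, this gives $\int_J\exp(c\kappa t_D/w_D)\,dx\ll1$, uniformly in $D$. Finally,
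$$w:=\sum_Dw_D\le\sum_{n\in S}d_n\sum_{D\ge d_n}\frac1D\le10pN,$$
and by convexity $\exp(c\kappa T_S/w)\le\sum_D(w_D/w)\exp(c\kappa t_D/w_D)$. The lemma follows.
\end{proof}

Now let $S$ be a random subset of $\cN$, containing each index independently with probability $p$. Call $n\in\cN$ \emph{exceptional} on a cell $I$ if, with probability at least $1/2$, it is the top of a relation on $I$ supported in $S\cup\{n\}$.

\begin{lemma}\label{exceptional lemma}
Outside a family of cells of total length $\O(\ell^{-2})$, the number of exceptional indices is $o(N)$, uniformly in the cell. If $n$ is not exceptional on $I$, then there is a set $\Gamma(n)$ of at most $K\ell^{5K}$ smaller indices that meets the support of every relation on $I$ with top $n$.
\end{lemma}

\begin{proof}
Let $\nu(I)$ be the number of exceptional indices on $I$. Conditionally on $n\in S$, the probability that $\#S>5pN$ is at most $1/4$. So the expectation over $S$ of $T_S(I)\mathbf 1_{\#S\le5pN}$ is at least $p\nu(I)/4$. Jensen's inequality and Lemma \ref{rank lemma} give $\int_J\exp(c\kappa\nu/N)\,dx\ll1$. Hence $\nu\le N(\log\ell/\kappa)^{1/2}=o(N)$ outside a set of measure $\O(\exp(-c(\kappa\log\ell)^{1/2}))=\O(\ell^{-2})$.

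Let $n$ be non-exceptional, and consider the sets $\operatorname{supp}(u)\setminus\{n\}$, where $u$ is a relation on $I$ with top $n$. None of them is empty, and each is contained in $S$ with probability at least $p^K$. If at least $p^{-K}$ of them were pairwise disjoint, then $S$ would contain one with probability at least $1-1/e>1/2$. So we may take $\Gamma(n)$ to be the union of a maximal pairwise disjoint family of these sets.
\end{proof}

It remains to deal with vectors of type (b) in Proposition \ref{criterion}. Call $n\in\cN$ \emph{paired} on a cell $I$ if $\max_I|\tilde g_{\be_n-\be_m}|\le a^{-d_n/2}$ for some $m<n$ in $\cN$.

\begin{lemma}\label{paired lemma}
Outside a family of cells of total length $\O(\ell^{-2})$, at most $N/\ell$ indices are paired but not exceptional.
\end{lemma}

\begin{proof}
Fix $n$, and for $m<n$ in $\cN$ let $E_m=\{x\in J:|\tilde g_{\be_n-\be_m}(x)|\le a^{-d_n/2}\}$. Suppose that $n$ is paired but not exceptional on $I$, say $I\subset E_m$. Let $Q$ be the largest dyadic interval containing $I$ on which $\be_n-\be_m$ is a relation. By \eqref{global}, $Q\ne J$. On the dyadic parent of $Q$ the maximum of $|\tilde g_{\be_n-\be_m}|$ exceeds $a^{-d_n/4}$. So \eqref{local} gives
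$$\L(E_m\cap Q)\ll e^{-c\kappa}\L(Q).$$
Any $Q$ arising in this way contains a cell on which $n$ is not exceptional. Therefore $\be_n-\be_m$ is a relation on $Q$ for fewer than $1/p$ values of $m$. The dyadic intervals have total length $\O(\ell^2)$. Summing over the pairs $(Q,m)$ that arise, we see that $n$ is paired but not exceptional on a set of measure $\O(\ell^7e^{-c\kappa})$. Hence there are more than $N/\ell$ such indices only on a set of measure $\O(\ell^8e^{-c\kappa})=\O(\ell^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height thm}(ii)]
Let $I$ be a cell outside the three families excluded in Lemmas \ref{cell lemma}, \ref{exceptional lemma} and \ref{paired lemma}. Let $\cA$ be the set of $n\in\cN$ that are neither exceptional nor paired on $I$. Then $\#\cA=(1-o(1))N$. Take the sets $\Gamma(n)$ from Lemma \ref{exceptional lemma}. A vector $u\in\cU_K(\cA)$ of type (a) is not a relation on $I$, and the top of a vector of type (b) is not paired. In both cases $\max_I|\tilde g_u|>a^{-d(u)/2}$. By Lemma \ref{cell lemma}, Proposition \ref{criterion} applies to $x_n=f_n(\alpha)$ with $\alpha$ uniformly distributed on $I$.

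Sum over the cells, and apply the Borel--Cantelli lemma along $N_j=\lfloor\exp(j^{2/3})\rfloor$. For almost every $\alpha\in J$ and every $K$ we obtain sets $\cA_j\subset\{1,\dots,N_j\}$ such that
\begin{equation}\label{subsets}
\#\cA_j/N_j\to1\qquad\text{and}\qquad R_k(F,\cA_j,N_j)\to\int F
\end{equation}
for all $k\le K/20$ and all $F$ in a countable dense family. Fix such an $\alpha$ and let $K$ tend to infinity sufficiently slowly with $j$. This gives sets satisfying \eqref{subsets} for every $k$, and by approximation for every $F$.

By \cite[Appendix A]{KR}, a sequence of finite configurations in $\R/\Z$ with Poissonian correlations of all orders has Poissonian gaps. This applies to the points indexed by $\cA_j$. For $N_j\le N<N_{j+1}$, the first $N$ points are obtained from these by adding $o(N)$ points, which alters only $o(N)$ gaps. So $(f_n(\alpha))_{n=1}^\infty$ has Poissonian gaps.

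Finally, for each integer $v\ne0$, the bound \eqref{easy} with $u=v(\be_n-\be_m)$ and $h=2d_n/\kappa$ gives
$$\int_J\Big|\frac1N\sum_{n\le N}e(vf_n(\alpha))\Big|^2d\alpha\ll\ell^{-2}+e^{-c\kappa}\ll\ell^{-2}.$$
This is summable along $(N_j)$, and uniform distribution follows from Weyl's criterion.
\end{proof}

The counterexamples come from the pigeonhole argument familiar from Siegel's lemma.

\begin{lemma}\label{Siegel}
Fix $b>1$. Let $d$ be an integer, and suppose that $\kappa$ and $d/\kappa$ are sufficiently large. Let $Q\subset[1,b]$ be an interval of length at most $(b-1)\theta$, where $\theta=\exp(-84\kappa\log^2b)$. Then there is an integer polynomial $f$ of degree $d$ with $\log H(f)\le d/\kappa$ and $|f|\le b^{-d}$ on $Q$.
\end{lemma}

\begin{proof}
Put $h=d/\kappa$ and $r=\lfloor h/(7\log b)\rfloor$, and choose $\gamma\in Q$. A polynomial of degree at most $d$ with coefficients of modulus at most $e^h$ is bounded by $b^{3d}$ on the disc $|z-\gamma|\le b-1$. So its coefficients in powers of $(z-\gamma)/(b-1)$ also have modulus at most $b^{3d}$. For real polynomials, the vector of the first $r$ of these lies in one of at most $b^{7dr}\le e^{hd}$ cubes of side $b^{-3d}$.

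There are more than $e^{hd}$ polynomials of degree at most $d$ with integer coefficients in $[0,e^h]$, so two of them give the same cube. Their difference $P\ne0$ has height at most $e^h$. Since $\theta\le1/2$ and $\theta^r\le b^{-6d}$, we have $|P|\le2b^{-3d}+2b^{3d}\theta^r\le4b^{-3d}$ on $Q$. Take $f(x)=x^{d-\deg P}P(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height thm}(iii)]
Suppose first that $\kappa_N\le\Lambda\log N$ for infinitely many $N$. Choose a sequence of large such $N$ for which the ranges $(N^{1/2},N]$ are disjoint. Define $b>1$ by $84\Lambda\log^2b=1/4$. For each chosen $N$ put $\kappa=\Lambda\log N$, so that $\theta=N^{-1/4}$ in Lemma \ref{Siegel}. Divide $[1,b]$ into $\lceil N^{1/4}\rceil$ equal intervals, and assign to each interval its own set of $\gg N^{3/4}$ indices in $(N/2,N]$. For these indices $n$, let $f_n$ be the polynomial of degree $d_n$ that Lemma \ref{Siegel} provides for that interval. Then $\log H(f_n)\le d_n/\kappa_n$, because $\kappa_n\le\kappa_N\le\kappa$. For all other $n$ put $f_n(x)=x^{d_n}$. For every $\alpha\in[1,b]$ and every chosen $N$, there are $\gg N^{3/2}$ pairs $m<n\le N$ with $|f_n(\alpha)-f_m(\alpha)|\le1/N$. So the pair correlations are not Poissonian.

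If instead $\kappa_N\le\Lambda\log\log N$ for infinitely many $N$, we argue in the same way with $\kappa=\Lambda\log\log N$. Now only $\lceil(\log N)^{1/4}\rceil$ intervals are needed, so each can be assigned its own block of indices $(2^{i-1},2^i]\subset(N^{1/2},N]$. For every $\alpha\in[1,b]$ there are then infinitely many $i$ such that half of the first $2^i$ terms lie within $b^{-2^{i-1}}$ of zero. This rules out both uniform distribution and Poissonian gaps.
\end{proof}

\end{document}
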